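\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{condB}{Condition $\mathrm B_s$}

\title{\textbf{On the exact domain of validity of Cram\'er's expansion for large deviations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Chapter I}

Let $Z_1,Z_2,\ldots$ be independent random variables with a common non-degenerate distribution function $V$, and let $S_n=Z_1+\cdots+Z_n$. No moment is assumed to exist. For real $s>0$, let $\E_s$ be the set of thresholds $c$ for which there are numbers $\alpha>0$, $b_0>0$, $b_1,\ldots$ such that
\begin{equation}\label{exp}
\Prob(S_n>nc)=\frac{e^{-\alpha n}}{\sqrt n}\Big[\sum_{0\le j<s}\frac{b_j}{n^j}+O\Big(\frac1{n^s}\Big)\Big].
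\end{equation}
These numbers, and the constant in the remainder, may depend on $c$ in any manner. We write $\E_\infty=\bigcap_s\E_s$. Put also
\[
R(h)=\int e^{hy}\,dV(y),\qquad \bar m(h)=\frac1{R(h)}\int ye^{hy}\,dV(y),\qquad v_h(t)=\frac{R(h+it)}{R(h)},
\]
and $A_1=\sup\{h\ge0:R(h)<\infty\}$. The increasing function $\bar m$ maps $(0,A_1)$ onto an open interval $\Gamma$, which is empty if $A_1=0$. Its inverse is denoted by $h(c)$.

The main result (Theorem 6) of Cram\'er's memoir\footnote{H. Cram\'er, Sur un nouveau th\'eor\`eme-limite de la th\'eorie des probabilit\'es, \emph{Actualit\'es Sci. Indust.} 736 (1938); translated by H. Touchette, arXiv:1802.05988. His $\sigma c$ is our $c$.} asserts that $\Gamma\subset\E_\infty$ if $R$ is finite near $0$ (Condition A) and $V$ has an absolutely continuous component (Condition B). Bahadur and Ranga Rao, and later Fernando and Hebbar, weakened Condition B (see Chapter IV). All these conditions are sufficient ones. Our problem is to determine the sets $\E_s$ for an arbitrary $V$.

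Some exceptional thresholds must be allowed in any answer: for an integer-valued law of span one, \eqref{exp} holds at the integers of $\Gamma$ and fails at its other points. One might hope that this happens only for lattice laws, but we shall see that it does not. The difficulty is that \eqref{exp} concerns just one value of the distribution function of $S_n$ for each $n$, so that the characteristic function cannot be recovered from it by a Fourier transformation.

\begin{condB}
This condition is said to hold at $h$ if
\[
\liminf_{t\to\infty}\ t^{1/s}\,(1-|v_h(t)|)>0 .
\]
Condition $\mathrm B_\infty$ holds at $h$ if $\mathrm B_s$ holds there for every $s>0$.
\end{condB}

Let $\D_s$ be the set of $c\in\Gamma$ such that $\mathrm B_s$ holds at $h(c)$. Our fundamental result is that, \emph{for every $V$ and every $s>0$, the set $\E_s$ contains $\D_s$, and their difference has Hausdorff measure zero in dimension $s/(1+s)$.} It follows that \emph{Cram\'er's complete expansion holds on an interval of thresholds if and only if $A_1>0$ and $\mathrm B_\infty$ holds at some $h\in(0,A_1)$.}

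The proofs are given in Chapter III, after the preparations of Chapter II. In Chapter IV we treat a particular case and compare with earlier work. Chapter V shows that the dimension $s/(1+s)$ is the best possible for every $s$. In Chapter VI we construct continuous laws for which the complete expansion fails at almost every threshold, yet holds at every rational point of $\Gamma$ and on a set of dimension as close to $1$ as we please.

\section*{Chapter II}

Suppose that $h>0$ and $R(h)<\infty$. Following Esscher and Cram\'er, let $\bar Z$ have the law $e^{hy}dV(y)/R(h)$. Put $X=\bar Z-c$, and let $Y_n$ be the sum of $n$ independent copies of $X$. Then
\begin{equation}\label{tilt}
u_n:=e^{nhc}R(h)^{-n}\,\Prob(S_n>nc)=E\,g(Y_n),\qquad g(y)=e^{-hy}\mathbf 1_{y>0}.
\end{equation}

We first show that
\begin{equation}\label{range}
\E_s\subset\Gamma\cup\{\sup\Gamma\},\qquad\text{and}\qquad \alpha=c\,h(c)-\log R(h(c))\quad\text{for }c\in\E_s\cap\Gamma .
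\end{equation}
For every law and every $x$, the Cram\'er--Chernoff theorem\footnote{For this form, without moment assumptions, see R. Cerf and P. Petit, A short proof of Cram\'er's theorem in $\mathbb R$, \emph{Amer. Math. Monthly} 118 (2011), p. 925.} gives
\[
\lim n^{-1}\log\Prob(S_n\ge nx)=-\sup_{h\ge0}\,(hx-\log R(h)).
\]
Let $c\in\E_s$. Then $\Prob(Z_1>c)>0$, so the supremum is finite and convex for $x$ near $c$, hence continuous at $c$. Thus $\alpha=\sup_{h\ge0}(hc-\log R(h))$. The function of $h$ appearing here is concave, upper semicontinuous, and tends to $-\infty$. Since $\alpha>0$, it attains its maximum at some $h\in(0,A_1]$. If $h<A_1$, then $c=\bar m(h)\in\Gamma$. If $h=A_1$, then $\sup\Gamma=\bar m(h)\le c$. Were this inequality strict, the walk $Y_n$ would have a negative drift and so be transient. The sums $\sum_n\Prob(j<Y_n\le j+1)$ would be bounded in $j$, and $\sum u_n$ would converge, contrary to \eqref{exp}. This proves \eqref{range}.

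Until the end of Chapter III, we fix $s$ and a compact interval $I\subset\Gamma$, and take $c\in I$, $h=h(c)$. The letter $C$ denotes constants depending only on $V$, $I$, $s$. The variable $X$ is centred. Uniformly in $c$, it has a bounded exponential moment and a variance bounded away from zero. Put
\[
\varphi(t)=\varphi_c(t)=Ee^{itX}=e^{-itc}v_h(t),\qquad d(t)=d_c(t)=1-|\varphi_c(t)|.
\]
There are $a,\delta\in(0,1)$, independent of $c$, such that
\begin{equation}\label{near}
d(t)\ge at^2\quad(|t|\le2\delta),\qquad d(t)\le|1-\varphi(t)|\le Ct^2\quad(t\in\mathbb R).
\end{equation}
Since $2d(t)=\min_\theta E|e^{itX}-e^{i\theta}|^2$, Minkowski's inequality gives
\begin{equation}\label{sub}
\sqrt{d(t\pm t')}\le\sqrt{d(t)}+\sqrt{d(t')}.
\end{equation}
Schwarz's inequality for the covariance of $e^{itX}$ and $e^{it'X}$ gives $|\varphi(t-t')-\varphi(t)\overline{\varphi(t')}|\le d(t)+d(t')$. As $d(t)\le|e^{i\theta}-\varphi(t)|$, we deduce for every real $\theta$ that
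\begin{equation}\label{diff}
|1-\varphi(t-t')|\le2|e^{i\theta}-\varphi(t)|+2|e^{i\theta}-\varphi(t')|.
\end{equation}
There is moreover a constant $C_1\ge1$ such that, for real $N\ge3$ and all $t$,
\begin{equation}\label{comp}
d_{c'}(t)\le C_1\big(d_c(t)+N^{-2}\big)\qquad\text{if } |c-c'|\le1/\log N .
\end{equation}
Indeed, $d_c(t)=\min_\theta E[1-\cos(t\bar Z-\theta)]$. The two laws of $\bar Z$ have bounded ratio on an interval $|y|\le C\log N$, outside which each has mass $O(N^{-2})$. If $Z_1$ is bounded, the same argument shows that $d_c(t)$ lies between two constant multiples of $1-|v_0(t)|$ for all $c\in I$.

Let $T\ge\delta$, and let $N$ be a positive integer. We call the pair $(T,N)$ \emph{admissible} for $c$ if
\begin{equation}\label{adm}
d_c(t)\ge N^{-1}(T/t)^{1/s}\qquad(\delta\le t\le T).
\end{equation}

\begin{lemma}\label{level}
Let $(T,N)$ be admissible and $M\ge1$. In any interval of length $T$, the set $\{d\le M/N\}$ is covered by $CM^s$ intervals of length $C\sqrt{M/N}$. Furthermore,
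\begin{equation}\label{ints}
\int_{|t|\le MT}|\varphi|^N dt\le\frac{CM}{\sqrt N},\qquad
\int_{\delta\le|t|\le MT}|\varphi|^N\frac{dt}{|t|}\le\frac{CM}{T\sqrt N}.
\end{equation}
\end{lemma}

\begin{proof}
If $t,t'$ belong to the set, then $d(t-t')\le4M/N$ by \eqref{sub}. By \eqref{near} and \eqref{adm}, either $|t-t'|\le C\sqrt{M/N}$ or $|t-t'|\ge T(4M)^{-s}$. This gives the covering. On the layer $j-1\le Nd<j$ we have $|\varphi|^N\le e^{1-j}$. The integral of $|\varphi|^N$ over an interval of length $T$ is therefore at most $CN^{-1/2}\sum_{j\ge1}j^{s+1/2}e^{-j}$. On the part of the same layer lying in $[\delta,T]$, we have $1/t\le j^s/T$ by \eqref{adm}. Both estimates follow.
\end{proof}

We need a form of Esseen's smoothing inequality in which the error term retains the argument of $\varphi$. Fix an even smooth function $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $L>0$ we have
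\begin{equation}\label{smooth}
\Big|u_n-\frac1{2\pi}\int\chi(t/L)\frac{\varphi(t)^n}{h+it}\,dt\Big|\le r_n:=\int_{-L}^L\gamma_L(t)\varphi(t)^n\,dt,
\end{equation}
where $\gamma_L$ does not depend on $n$ and $|\gamma_L|\le C/L$. To see this, let $g_L$ be the convolution of $g$ with the kernel whose Fourier transform is $\chi(t/L)$. The left side is $|E(g-g_L)(Y_n)|$. The function
\[
Q(y)=\frac{1-\cos y}{y^2}+\frac{1-\cos(y-1)}{(y-1)^2}
\]
is integrable, is at least a positive multiple of $(1+y^2)^{-1}$, and has its Fourier transform supported in $[-1,1]$. Now $g(y)=\int\mathbf 1_{y>x}\,dg(x)$, where $dg$ has total variation $2$, and the kernel decreases rapidly and has integral $1$. Hence, for every $y$,
\[
|g(y)-g_L(y)|\le C\int Q(L(y-x))\,|dg|(x).
\]
The right side has integral at most $C/L$ and Fourier transform supported in $[-L,L]$. Taking expectations gives \eqref{smooth}.

The neighbourhood of the origin contributes the classical series. By Laplace's method (put $t=y/\sqrt n$; the odd terms integrate to zero),
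\begin{equation}\label{J}
J_n:=\frac1{2\pi}\int_{-\delta}^{\delta}\frac{\varphi(t)^n}{h+it}\,dt\ \sim\ \frac1{\sqrt n}\sum_{j\ge0}\frac{b_j^*}{n^j},\qquad b_0^*=\frac1{h\sqrt{2\pi EX^2}},
\end{equation}
in the sense of asymptotic series. Finally, \eqref{smooth} with $L=2T$ and \eqref{ints} show that, for an admissible pair,
\begin{equation}\label{upper}
|u_n-J_n|\le\frac C{T\sqrt N}\qquad(n\ge N).
\end{equation}

\section*{Chapter III}

We write $\mathcal H^\kappa$ for Hausdorff measure in dimension $\kappa$, $\dim$ for Hausdorff dimension, and $\|x\|$ for the distance from a real number $x$ to the nearest integer.

\begin{theorem}\label{main}
For every non-degenerate $V$ and every $s>0$,
\[
\D_s\subset\E_s\qquad\text{and}\qquad\mathcal H^{s/(1+s)}(\E_s\setminus\D_s)=0 .
\]
For $c\in\D_s$, the relation \eqref{exp} holds with $\alpha=c\,h(c)-\log R(h(c))$ and $b_j=b_j^*$.
\end{theorem}

Let $c\in\D_s$. By \eqref{sub}, $d$ has no zero other than $0$, for it would vanish at all multiples of that zero. Hence $d(t)\ge a't^{-1/s}$ for $t\ge\delta$, with some $a'>0$. The pair $((a'n)^s,n)$ is admissible for large $n$, and \eqref{J} and \eqref{upper} give \eqref{exp}. Here $\alpha>0$ by the strict convexity of $\log R$.

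The converse rests on the next lemma. It says that a high peak of $|\varphi|$ shows itself in the single sequence $u_n$, unless $\varphi$ itself, and not only its modulus, comes close to $1$ at a comparable frequency.

\begin{lemma}\label{inverse}
For each $C_0\ge1$ there are $K,N_0\ge1$, depending only on $V,I,s,C_0$, with the following property. Suppose that $(T,N)$ is admissible for $c$, that $N\ge N_0$ and $d(T)\le C_0/N$, and that for some polynomial $\Pi$ of degree less than $s$
\begin{equation}\label{hyp}
\big|\sqrt n\,(u_n-J_n)-\Pi(1/n)\big|\le\frac1{KT}\qquad(N\le n<2N).
\end{equation}
Then $|1-\varphi(t)|\le K/N$ for some $t\in[\delta,KT]$.
\end{lemma}

\begin{proof}
We take $K=M^2$, choosing first $M$ and then $N_0$ large. In this proof $C$ may depend on $C_0$, but not on $M$. By \eqref{near}, $T>2\delta$. Put $\theta=\arg\varphi(T)$ and $\Omega=1/(T\sqrt N)$. Suppose that the conclusion fails, so that
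\begin{equation}\label{no1}
|1-\varphi(t)|>K/N\qquad(\delta\le|t|\le KT).
\end{equation}
By \eqref{diff} with $t'=T$ we have, once $K\ge4C_0$,
\begin{equation}\label{no2}
|e^{i\theta}-\varphi(t)|\ge K/(4N)\qquad(|t|\le MT,\ |t-T|\ge\delta).
\end{equation}
Write $\langle x_n\rangle=N^{-1}\sum_{N\le n<2N}x_n$. For $|z|\le1$,
\begin{equation}\label{geom}
|\langle z^n\rangle|\le\frac{2|z|^N}{N|1-z|}.
\end{equation}
We estimate $\Sigma=\langle e^{-in\theta}(u_n-J_n)\rangle$ in two ways.

\emph{Upper bound.} Put $F(x)=x^{-1/2}\Pi(1/(Nx))$. By \eqref{hyp},
\[
|\sqrt N(u_n-J_n)-F(n/N)|\le1/(KT),
\]
so that $|F(n/N)|\le C/T$ for $N\le n<2N$, by \eqref{upper}. The function $F$ lies in a fixed space of finite dimension. On $[1,2]$ we therefore have
\[
\sup|F'|\le C\sup|F|\le C/T+CN^{-1}\sup|F'|,
\]
and both suprema are at most $C/T$. By \eqref{no2} with $t=0$, $|1-e^{i\theta}|\ge K/(4N)$. Summation by parts now gives $|\langle e^{-in\theta}F(n/N)\rangle|\le C/(KT)$, whence
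\begin{equation}\label{Sup}
|\Sigma|\le C\Omega/K .
\end{equation}

\emph{Lower bound.} Apply \eqref{smooth} with $L=MT$. The error it introduces in $\Sigma$ is at most $\langle r_n\rangle$. Averaging under the integral sign, and using \eqref{no1}, \eqref{geom} and \eqref{ints}, we find
\[
\langle r_n\rangle\le\frac C{MT}\Big(\int_{|t|\le\delta}|\varphi|^Ndt+\frac2K\int_{|t|\le MT}|\varphi|^Ndt\Big)\le\frac{C\Omega}M .
\]
There remains the integral
\[
\frac1{2\pi}\int_{\delta\le|t|\le MT}\chi(t/L)\,\big\langle(e^{-i\theta}\varphi(t))^n\big\rangle\,\frac{dt}{h+it}.
\]
By \eqref{no2}, \eqref{geom} and \eqref{ints}, the region $|t-T|\ge\delta$ contributes at most $CM\Omega/K=C\Omega/M$. In the region $M/\sqrt N<|t-T|<\delta$ we have $t\ge T/2$, and \eqref{near}, \eqref{sub} give $d(t)\ge a(t-T)^2/4$ once $aM^2\ge4C_0$. This region too contributes at most $C\Omega/M$.

Let finally $t=T+x$ with $|x|\le M/\sqrt N$, so that $\chi(t/L)=1$. Put $\xi=e^{iTX-i\theta}$. Then $E\xi$ is real and $E|\xi-1|^2\le2C_0/N$. Since $EX=0$,
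\[
e^{-i\theta}\varphi(t)=E\xi+ix\,E[X(\xi-1)]+E[(\xi-1)(e^{ixX}-1-ixX)]+E[e^{ixX}-1-ixX].
\]
As $\operatorname{Re}(\xi-1)=-\frac12|\xi-1|^2$, H\"older's inequality gives $E[X\operatorname{Re}(\xi-1)]=O(N^{-3/4})$. The imaginary part of the right side is thus
\[
O\big(|x|N^{-3/4}+x^2N^{-1/2}+|x|^3\big)=O(M^3N^{-5/4}),
\]
while the real part tends to $1$. For fixed $M$ and $N\to\infty$ we obtain, uniformly in $x$, $c$, $T$ and $n<2N$,
\[
\frac{(e^{-i\theta}\varphi(t))^n}{h+it}=(1+o(1))\frac{|\varphi(t)|^n}{h+iT}.
\]
For $|x|\le N^{-1/2}$ we have $d(t)\le C/N$ by \eqref{near} and \eqref{sub}, so $|\varphi(t)|^n$ is bounded below there. The last region therefore contributes at least $\Omega/C$ in modulus. Altogether $|\Sigma|\ge(1/C-C/M)\Omega$, which contradicts \eqref{Sup} when $M$ is large.
\end{proof}

We next show that few thresholds can satisfy the conclusion of Lemma \ref{inverse}. For an integer $B\ge1$, let $I_B$ be the set of $c\in I$ for which some polynomial $\Pi$ of degree less than $s$ satisfies
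\[
|\sqrt n\,(u_n-J_n)-\Pi(1/n)|\le Bn^{-s}\qquad(n\ge1).
\]
By \eqref{range} and \eqref{J}, $\E_s\cap I\subset\bigcup_BI_B$.

\begin{lemma}\label{classes}
For each $B$ there is $\eps_B>0$ with the following property. If $c_0\in I\setminus\D_s$ and $0<\eps<\eps_B$, there are $T,N$ with $\delta\le T\le\eps N^s$ such that the set
\[
\{c\in I_B:\ |c-c_0|\le1/\log N\}
\]
splits into at most $C_2$ classes. To each class corresponds a number $\tau\in[T/C_2,C_2T]$ such that, for $c,c'$ in the class,
\begin{equation}\label{res}
|e^{i\tau(c-c')}-1|\le\frac{C_2}N+\frac{C_2|c-c'|}{\sqrt N}.
\end{equation}
The constant $C_2$ depends only on $V,I,s$. If $Z_1$ is bounded, the restriction $|c-c_0|\le1/\log N$ may be omitted.
\end{lemma}

\begin{proof}
Let $T$ be the least $t\ge\delta$ with $t\,d_{c_0}(t)^s\le\eps$. It exists because $c_0\notin\D_s$. For small $\eps$ we have $T>\delta$ by \eqref{near}, so equality holds at $T$. Putting $N_*=(T/\eps)^{1/s}\ge(\delta/\eps)^{1/s}$, we have
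\[
d_{c_0}(T)=1/N_*,\qquad d_{c_0}(t)\ge N_*^{-1}(T/t)^{1/s}\quad(\delta\le t\le T).
\]
Let $N=\lceil2C_1N_*\rceil$ and $|c-c_0|\le1/\log N$. By \eqref{comp}, the ratio $d_c/d_{c_0}$ lies between $1/(2C_1)$ and $2C_1$ on $[\delta,T]$. Hence $(T,N)$ is admissible for $c$, and $d_c(T)\le C_0/N$ with $C_0=6C_1^2$. Take $K$ from Lemma \ref{inverse}. If $c\in I_B$ and $\eps\le1/(BK)$, then \eqref{hyp} holds. For small $\eps$ we thus obtain $t_c\in[\delta,KT]$ with $|1-\varphi_c(t_c)|\le K/N$.

By \eqref{adm}, $t_c\ge TK^{-s}$, and by \eqref{comp}, $d_{c_0}(t_c)\le C/N$. Lemma \ref{level}, applied at $c_0$, places all the $t_c$ in at most $C$ intervals of length $C/\sqrt N$. We classify the thresholds according to these intervals, and let $\tau$ be the value of $t_c$ for one member of the class. For every member $c$, \eqref{diff} and \eqref{near} give
\[
|v_{h(c)}(\tau)-e^{i\tau c}|=|1-\varphi_c(\tau)|\le2|1-\varphi_c(t_c)|+2|1-\varphi_c(t_c-\tau)|\le C/N .
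\]
On the other hand, $\partial_hv_h(\tau)$ is the covariance of $\bar Z$ and $e^{i\tau\bar Z}$. Its modulus is at most $C(1-|v_h(\tau)|)^{1/2}$, and by \eqref{comp} this is at most $C/\sqrt N$ for $h$ between $h(c)$ and $h(c')$. This proves \eqref{res}. The restriction on $|c-c_0|$ served only to apply \eqref{comp}, and is needless when $Z_1$ is bounded.
\end{proof}

We can now complete the proof of Theorem \ref{main}. Put $\kappa=s/(1+s)$. By \eqref{range} it suffices to show that $\mathcal H^\kappa(I_B\setminus\D_s)=0$ for each $I$ and $B$. Fix a small $\eps$. To each $c_0\in I_B\setminus\D_s$ attach the numbers $T,N$ of Lemma \ref{classes} and the radius
\[
\rho=\min\big(1/(2C_2T),\,1/\log N\big).
\]
If $c,c'$ belong to one class and lie within $\rho$ of $c_0$, then $\tau|c-c'|\le1$, and the left side of \eqref{res} is at least $\tau|c-c'|/2$. Since $\tau\ge\delta/C_2$ and $N$ is large, the last term of \eqref{res} can be absorbed, and $|c-c'|\le C/(TN)$. Thus $I_B\cap[c_0-\rho,c_0+\rho]$ is the union of at most $C_2$ sets of diameter at most $C/(TN)$. Now
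\[
\frac{(TN)^{-\kappa}}\rho\le2C_2\Big(\frac T{N^s}\Big)^{1/(1+s)}+\frac{\log N}{(\delta N)^\kappa}.
\]
As $T\le\eps N^s$ and $N\ge(\delta/\eps)^{1/s}$, this tends to zero with $\eps$, uniformly in $c_0$. By Vitali's covering lemma, we can select points $c_0$ whose intervals of radius $\rho$ cover $I_B\setminus\D_s$, while those of radius $\rho/5$ are disjoint. For these points $\sum\rho\le C$. We have covered $I_B\setminus\D_s$ by sets for which the sum of the $\kappa$-th powers of the diameters tends to zero with $\eps$. Theorem \ref{main} is proved. \qed

\medskip
Our first corollary gives the exact substitute for Cram\'er's Conditions A and B. Note that $\E_s$ is empty when $A_1=0$.

\begin{theorem}\label{all}
Let $A_1>0$. Condition $\mathrm B_\infty$ holds either at all interior points of $\{R<\infty\}$ or at none of them. In the first case $\Gamma\subset\E_\infty$. In the second case $\dim(\E_\infty\cap I)<1$ for every compact interval $I\subset\Gamma$, and $\E_\infty$ has Lebesgue measure zero.
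\end{theorem}

\begin{proof}
By H\"older's inequality,
\[
R(h)^2(1-|v_h(t)|^2)=\iint e^{h(x+y)}\big(1-\cos t(x-y)\big)\,dV(x)\,dV(y)
\]
is logarithmically convex in $h$. Let $H$ be a compact interval interior to $\{R<\infty\}$. For a small $\vartheta>0$ and all $h,h'\in H$, we can write $h=\vartheta h'+(1-\vartheta)h''$, with $h''$ in a slightly larger such interval. Hence $1-|v_h(t)|\le C_H(1-|v_{h'}(t)|)^\vartheta$, and $\mathrm B_s$ at $h$ implies $\mathrm B_{\vartheta s}$ at $h'$. This gives the alternative, and shows that in the second case $\D_s\cap I$ is empty for some finite $s$. Now apply Theorem \ref{main} and \eqref{range}.
\end{proof}

For bounded variables there is an equivalence at each order, and it is enough to test an explicit countable set of thresholds.

\begin{theorem}\label{bdd}
If $Z_1$ is bounded and $s>0$, the following are equivalent:
\begin{itemize}
\item[(a)] $\liminf_{t\to\infty}t^{1/s}(1-|Ee^{itZ_1}|)>0$;
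\item[(b)] $\Gamma\subset\E_s$;
\item[(c)] $\mathcal H^{s/(1+s)}(\E_s)>0$;
\item[(d)] $\E_s$ contains all the algebraic numbers of some non-empty open subinterval of $\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
By the remark following \eqref{comp}, $\D_s$ equals $\Gamma$ if (a) holds, and is empty otherwise. In view of Theorem \ref{main}, it remains to deduce (a) from (d). We use Schmidt's theorem:\footnote{W. M. Schmidt, Simultaneous approximation to algebraic numbers by rationals, \emph{Acta Math.} 125 (1970), p. 189.} if the real algebraic numbers $1,\xi_1,\ldots,\xi_r$ are linearly independent over $\mathbb Q$ and $\gamma>1/r$, then $q^\gamma\max_j\|q\xi_j\|$ is bounded away from zero over the integers $q\ge1$.

Fix $r$ and $\gamma$ with $1/r<\gamma<1/(2s)$, and take a non-degenerate $I$ inside the interval given by (d). Choose in $I$ a finite set of more than $C_2(r+2)$ algebraic numbers, linearly independent over $\mathbb Q$. They all lie in one set $I_B$. If (a) fails, Lemma \ref{classes} applies. Along a sequence $\eps\to0$, some fixed $r+2$ of these numbers, say $c_1,\ldots,c_{r+2}$, belong to one class. By \eqref{res},
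\[
\tau(c_j-c_1)=2\pi p_j+O(N^{-1/2})
\]
with integers $p_j$. Put $q=|p_2|$ and $\xi_j=(c_{j+2}-c_1)/(c_2-c_1)$. Then $1\le q\le CN^s$ and $\|q\xi_j\|=O(N^{-1/2})$. Hence $q^\gamma\max_j\|q\xi_j\|\to0$, a contradiction.
\end{proof}

\section*{Chapter IV}

Suppose, as a particular case, that $Z_1$ takes exactly the values $0,1,x_1,\ldots,x_r$, with $r\ge1$. Then $1-|v_0(2\pi t)|$ is of the order of $\|t\|^2+\sum\|tx_j\|^2$. Writing $q$ for the integer nearest to $t$, we see from Theorem \ref{bdd} that \eqref{exp} holds throughout $\Gamma$ if and only if
\[
\inf_{q\ge1}\ q^{1/(2s)}\max_j\|qx_j\|>0 .
\]
By Dirichlet's theorem this requires $s\le r/2$, and $s=r/2$ is reached exactly for the badly approximable vectors. For the values $0,1,2^{1/3},2^{2/3}$, for instance, the first term of \eqref{exp} has relative error $O(1/n)$ at every $c\in\Gamma$. The thresholds at which \eqref{exp} holds with some $s>1$ then form a set of dimension at most $\frac12$.

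Bahadur and Ranga Rao\footnote{R. R. Bahadur and R. Ranga Rao, On deviations of the sample mean, \emph{Ann. Math. Statist.} 31 (1960), p. 1015.} obtained the leading term for all non-lattice laws. They obtained the complete expansion when $\limsup_{t\to\infty}|v_0(t)|<1$, as well as its counterpart for lattice laws, and left the other cases open. The closest result to ours is that of Fernando and Hebbar,\footnote{K. Fernando and P. Hebbar, Higher order asymptotics for large deviations -- Part I, arXiv:1811.06793. Their paper also treats dependent variables.} who treat compactly supported laws satisfying a Diophantine condition of the type $\mathrm B_s$. Their theorem gives the relative remainder $o(n^{-k/2})$ for integers $2\le k<2s$, so the sufficiency of $\mathrm B_\infty$ for bounded variables is due to them. They also give examples in which expansions of high order fail. The direct half of Theorem \ref{main} sharpens their result to the exact order $n^{-s}$, with no restriction on the support. Our main contribution is the converse half, together with its optimality.

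Conditions of the type $\mathrm B_s$ are known in the theory of Edgeworth expansions as weak Cram\'er conditions.\footnote{J. Angst and G. Poly, A weak Cram\'er condition and application to Edgeworth expansions, \emph{Electron. J. Probab.} 22 (2017), no. 59.} There Bickel and Robinson gave a criterion in terms of the smoothness of the law of $S_n$, and Bobkov showed that such conditions are equivalent, up to logarithms, to polynomial rates of approximation.\footnote{P. J. Bickel and J. Robinson, Edgeworth expansions and smoothness, \emph{Ann. Probab.} 10 (1982), p. 500; S. G. Bobkov, Central limit theorem and Diophantine approximations, arXiv:1706.09643.} These converses assume an estimate which is uniform in the argument of the distribution function, and do not apply at a fixed threshold. Hall asked which finite sets of points determine the rate in the central limit theorem, for errors larger than $n^{-1/2}$. Dolgopyat and Fernando described the Edgeworth error of typical laws with finitely many atoms through the peaks of the characteristic function.\footnote{P. Hall, Sets which determine the rate of convergence in the central limit theorem, \emph{Ann. Probab.} 11 (1983), p. 355; D. Dolgopyat and K. Fernando, An error term in the central limit theorem for sums of discrete random variables, \emph{Int. Math. Res. Not.} (2023).} The use of \eqref{sub} to separate these peaks, as in Lemma \ref{level}, is familiar from the work of Esseen, of Hal\'asz, and of Bentkus and G\"otze.

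\section*{Chapter V}

We now show that the exceptional set in Theorem \ref{main} can have the largest dimension which that theorem permits.

\begin{theorem}\label{sharp}
For every $s>0$ there is a continuous distribution function, with bounded support, for which $\D_s$ is empty and $\dim\E_s=s/(1+s)$.
\end{theorem}

The law is built in the manner of a Riesz product, by modulating a smooth density at higher and higher frequencies. We describe the construction in a generality that will also serve in Chapter VI.

Let $h>0$ and $c$ be, for the moment, independent parameters. For $V$ of bounded support put
\[
\Delta_n(V)=u_n-\frac1{2\pi}\int_{-1}^1v_h(t)^ne^{-itnc}\frac{dt}{h+it},
\]
with $u_n$ as in \eqref{tilt}. If $V$ is continuous, then $|v_h(t)|<1$ for $t\ne0$. By \eqref{J}, a point $c\in\Gamma$ then belongs to $\E_s$ as soon as $\Delta_n(V)=O(n^{-s-1/2})$ for $h=h(c)$. If $V$ has a smooth density, then $\Delta_n(V)$ equals the same integral taken over $|t|>1$, and so decreases exponentially.

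Let $f_r(x)=\exp(-1/(r^2-x^2))\mathbf 1_{|x|<r}$. Let $\mathcal P$ be the class of smooth probability densities which, for some $r<2$, are positive exactly on $(-r,r)$ and equal to a multiple of $f_r$ near $\pm r$. Such a density satisfies $|p^{(j)}|\le C_{p,j,\eps}\,p^{1-\eps}$ for all $j$ and $0<\eps<1$.

Fix $D>0$. By a \emph{pattern} for the integer $T$ we mean a smooth function $w_\eta(y)$, of period $1$ in $y$, holomorphic in $|\eta|\le T^{-1/4}$ and real for real $\eta$, such that
\begin{equation}\label{pat}
w_0>0,\quad|w_\eta|\le2w_0,\quad\hat w_\eta(0)=1,\quad|\hat w_\eta(m)|\le\min\big(1-T^{-D},\,T^Dm^{-2}\big)\ \ (m\ne0).
\end{equation}
Here $\hat w(m)=\int_0^1w(y)e^{2\pi imy}dy$. To a pattern we attach the functions
\[
G_n(\eta,x)=\sum_{m\ne0}\frac{\hat w_\eta(m)^n\,e^{-2\pi imx}}{\eta+2\pi im}.
\]

\begin{lemma}\label{mod}
Let $V$ have a density $p\in\mathcal P$, let $k\ge1$, and let a pattern be given for each large $T$. There are distribution functions $\tilde V$, with densities in $\mathcal P$, such that as $T\to\infty$
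\begin{equation}\label{close}
\sup|\tilde V-V|\to0,\qquad\tilde v_0(2\pi T)=\hat w_0(1)+o(T^{-D}),
\end{equation}
and, uniformly for $n\ge1$, real $c$ and $1/k\le h\le k$,
\begin{equation}\label{step}
|\Delta_n(\tilde V)-\Delta_n(V)|\le\frac{C_{p,k}}{T\sqrt n}\sup_{|\eta|\le2/\sqrt T}|G_n(\eta,nTc)|+o(1)\,n^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
The constants in this proof depend on $p,k,D$. Put $A=D(k+1)+1$, and fix an integer $j_0\ge4(A+D)$. Write $w_\eta=\sum_j\eta^jw^{[j]}$, and define
\[
F(x)=\sum_{j<j_0}(-1/T)^j\,p^{(j)}(x)\,w^{[j]}(Tx).
\]
Cauchy's inequalities give $|w^{[j]}|\le2T^{j/4}w_0$ and $|\hat w^{[j]}(m)|\le2T^{D+j/4}/(1+m^2)$. Hence
\[
F(x)\ge w_0(Tx)\big(p(x)-C_\eps T^{-3/4}p(x)^{1-\eps}\big)\ge-CT^D(C_\eps T^{-3/4})^{1/\eps},
\]
and the last expression is $o(T^{-A})$ if $\eps$ is small. Let $[-r,r]$ be the support of $p$, and fix $r<r'<2$. For large $T$ the function $F+T^{-A}f_{r'}$ is a multiple of a density in $\mathcal P$, which defines $\tilde V$.

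Let $z=h+it$ with $0\le h\le k$ and $|t|\le\pi T$, and put $\eta=z/T$. Expanding each $w^{[j]}$ in its Fourier series, we get for every integer $m$
\[
\int e^{(z+2\pi imT)x}F(x)\,dx=\sum_{l\in\mathbb Z}\sum_{j<j_0}\hat w^{[j]}(m-l)\,(\eta+2\pi il)^j\,R(z+2\pi ilT).
\]
The function $R$ decreases faster than any power in the vertical direction. The terms with $l\ne0$ therefore have sum $O(T^{-A}/(1+m^2))$, and so do those with $l=0$ when $|t|>\sqrt T$. When $|t|\le\sqrt T$ we have $|\eta|\le2/\sqrt T$, and by the choice of $j_0$ the sum $\sum_{j<j_0}\hat w^{[j]}(m)\eta^j$ differs from $\hat w_\eta(m)$ by an error of the same order. The transform of $T^{-A}f_{r'}$ is also of this order. Dividing by the value for $t=m=0$, we obtain
\begin{equation}\label{two}
\tilde v_h(t+2\pi mT)=\mathbf 1_{|t|\le\sqrt T}\ \hat w_\eta(m)\,v_h(t)+O\Big(\frac{T^{-A}}{1+m^2}\Big).
\end{equation}
This proves \eqref{close}, since weak convergence to a continuous distribution function is uniform.

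Cut the integral representing $\Delta_n(\tilde V)$ at the odd multiples of $\pi T$. For $|t|\ge1$ the function $|v_h|$ is bounded away from $1$ and decreases rapidly, and $\tilde v_h-v_h=O(T^{-A})$ for $|t|\le\pi T$. The piece $m=0$ is therefore $\Delta_n(V)+o(1)n^{-k}$. For $m\ne0$, the left side of \eqref{two} and its main term both have modulus at most $1-\frac12T^{-D}$. Their $n$-th powers thus differ by at most
\[
Cn\big(1-\tfrac12T^{-D}\big)^{n-1}T^{-A}m^{-2}\le CT^{-1}n^{-k}m^{-2}.
\]
Up to $o(1)n^{-k}$, the sum of the pieces $m\ne0$ is consequently
\[
\frac1{2\pi T}\int_{|t|\le\sqrt T}v_h(t)^ne^{-itnc}\,G_n(\eta,nTc)\,dt .
\]
Since $\int|v_h|^ndt\le C/\sqrt n$, we obtain \eqref{step}.
\end{proof}

Start from any $V_0$ with a density in $\mathcal P$, and put $T_0=2$. Obtain $V_k$ from $V_{k-1}$ by Lemma \ref{mod} with $T=T_k$. We take for $T_k$ a multiple of $k!$ exceeding $T_{k-1}^k$, so large that
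\[
\sup|V_k-V_{k-1}|\le2^{-k}T_{k-1}^{-D-1}
\]
and that the second error in \eqref{close} is at most $T_k^{-D}$. The $V_k$ converge uniformly to a continuous $V$ carried by $[-2,2]$, and $\Delta_n(V_k)\to\Delta_n(V)$ for fixed $n,h,c$. Since $\sup|V-V_k|\le T_k^{-D-1}$, the characteristic functions of $V$ and $V_k$ differ by $O(T_k^{-D})$ at $2\pi T_k$. By \eqref{pat}, that of $V$ therefore satisfies
\begin{equation}\label{peak}
1-|v_0(2\pi T_k)|\le C\,(1-|\hat w_0(1)|),
\end{equation}
where $w$ is the pattern for $T_k$ and $C$ is absolute.

Suppose we can also arrange, for certain numbers $\lambda_k>0$ and all large $k$, that
\begin{equation}\label{inc}
|\Delta_n(V_k)-\Delta_n(V_{k-1})|\le2^{-k}n^{-s-1/2}\qquad(n\ge1,\ \ 1/k\le h\le k,\ \ \|T_kc\|\le\lambda_k).
\end{equation}
Let $\Gamma$ and $h(c)$ refer to the limit $V$, and put $\Lambda=\{c:\|T_kc\|\le\lambda_k\text{ for all large }k\}$. For $c\in\Lambda\cap\Gamma$, we sum \eqref{inc} with $h=h(c)$ from a sufficiently large $k$ onwards, and find that $c\in\E_s$. The set $\Lambda$ contains $0$ and is invariant under rational translations. If $\lambda_k\ge T_k^{-\gamma}$ for large $k$, a classical computation\footnote{K. Falconer, \emph{Fractal Geometry}, Example 4.7. If $T_{k+1}\ge T_k^k$ and $\gamma>0$, the intersection, over all sufficiently large $k$, of arrays of intervals of length $T_k^{-1-\gamma}$ with spacing $1/T_k$ has dimension $1/(1+\gamma)$.} gives $\dim\Lambda\ge1/(1+\gamma)$. Thus
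\begin{equation}\label{dim}
\mathbb Q\cap\Gamma\subset\Lambda\cap\Gamma\subset\E_s,\qquad\dim(\Lambda\cap\Gamma)\ge\frac1{1+\gamma}.
\end{equation}

To prove Theorem \ref{sharp}, take for the pattern a Poisson kernel, independent of $\eta$:
\[
\hat w_\eta(m)=e^{-|m|/N},\qquad N=(T\log T)^{1/s},\qquad\lambda=\frac1{N\log^2T},\qquad D=\frac3s .
\]
We have $(\eta+2\pi im)^{-1}=(2\pi im)^{-1}+O(|\eta|m^{-2})$. Pairing $m$ with $-m$, we get for $|y|\le\lambda$ and $|\eta|\le2/\sqrt T$
\begin{align*}
|G_n(\eta,ny)|&\le\sum_{m\ge1}e^{-nm/N}\frac{|\sin2\pi mny|}{\pi m}+C|\eta|e^{-n/N}\\
&\le\frac{2n|y|}{e^{n/N}-1}+C|\eta|e^{-n/N}\le\frac{Ce^{-n/(2N)}}{\log^2T}.
\end{align*}
Now $G_n$ has period $1$, and $e^{-n/(2N)}\le C_sn^{-s}\,T\log T$. For $k\ge s+\frac12$ and $\|Tc\|\le\lambda$, the right side of \eqref{step} is therefore $o(1)n^{-s-1/2}$, and \eqref{inc} holds if $T_k$ is large enough. We may use \eqref{dim} with any $\gamma>1/s$, so that $\dim\E_s\ge s/(1+s)$. On the other hand, \eqref{peak} gives
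\[
T_k\,(1-|v_0(2\pi T_k)|)^s=O(1/\log T_k).
\]
Hence $\D_s$ is empty, and Theorem \ref{main} gives $\dim\E_s\le s/(1+s)$. Theorem \ref{sharp} is proved. \qed

\section*{Chapter VI}

Our last theorem shows that no uniform bound less than $1$ can be put on the dimension in Theorem \ref{all}. It also shows that the algebraic numbers in Theorem \ref{bdd} cannot be replaced by the rationals.

\begin{theorem}\label{rat}
For every $\eps>0$ there is a continuous distribution function, with bounded support, for which $\E_\infty$ has Lebesgue measure zero, contains $\mathbb Q\cap\Gamma$, and has dimension greater than $1-\eps$.
\end{theorem}

Here we need a pattern for which $G_n$ vanishes exactly.

\begin{lemma}\label{exact}
For every large integer $N$ there is a smooth function $w_\eta(y)$, of period $1$ in $y$, holomorphic in $|\eta|\le N^{-50}$ and real for real $\eta$, such that $w_0>0$, $|w_\eta|\le2w_0$, $\hat w_\eta(0)=1$,
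\[
|\hat w_\eta(m)|\le\min\big(1-\tfrac12N^{-1/2},\,N^{50}m^{-2}\big)\ \ (m\ne0),\qquad|\hat w_0(1)|\ge1-2N^{-1/2},
\]
and $G_n(\eta,ny)=0$ whenever $1\le n\le N$ and $|y|\le N^{-50}$.
\end{lemma}

\begin{proof}
We work on the circle $\mathbb R/\mathbb Z$, and all constants are absolute. We have $G_n(\eta,\cdot)=w_\eta^{*n}*\psi_\eta$, where for $0<x<1$
\[
\psi_\eta(x)=\frac{e^{\eta x}}{e^\eta-1}-\frac1\eta,\qquad\psi_0(x)=x-\frac12 .
\]
As a distribution, $\psi_0'=1-\delta_0$, where $\delta_x$ is the unit mass at $x$. The function $\psi_\eta-\psi_0$ is continuous on the circle, and both it and its derivative are $O(|\eta|)$.

\emph{An approximate solution.} Let $\Prob(W=1-j)=2^{-j-1}$ for $j\ge0$, so that $EW=0$ and $EW^2=2$. Let $W_n$ be the sum of $n$ independent copies. Then $n-W_n$ is the number of tails before the $n$-th head with a fair coin. The event $W_n>0$ means that heads are in the majority among the first $2n-1$ tosses. Hence, for $n\ge1$,
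\[
\Prob(W_n>0)=\tfrac12,\qquad\pi_n:=\Prob(W_n=0)=\tfrac12\tbinom{2n}n4^{-n}.
\]
With $\pi_0=1$, we have $\frac1{4n}\le\pi_n\le(1-\frac1{2n})\pi_{n-1}$. Put $a_n=n\pi_{n-1}\in[\frac14,n]$.

Let $\ell=N^{-12}$, and let $\omega$ be the law of $\ell W$ modulo $1$. Put
\[
x_0=\frac\ell{2N},\qquad x_1=\Big(1+\frac1{8N}\Big)x_0,\qquad U=[x_0,x_1].
\]
The dilates $nU$, $0\le n\le N$, lie in $[0,\ell)$ and are separated by gaps of length between $x_0/2$ and $x_0$. For a complex function $\beta\in L^\infty[0,Nx_1]$, extended by zero, put
\[
\nu=\beta\,dx-\Big(\int\beta\Big)\delta_\ell,\qquad\Theta(x)=\int_0^x\beta .
\]
For functions on $(0,\ell)$ we use the norm $\|F\|_*=\ell^{-1}\sup|F|+\operatorname{Lip}F$. We claim that, for $\|\beta\|_\infty\le N^2$, $|\eta|\le\ell^2$, $1\le n\le N$ and $0<x<\ell$,
\begin{equation}\label{lin}
\big((\omega+\nu)^{*n}*\psi_\eta\big)(x)=x-a_n\Theta(x)+e_n(x),\qquad\|e_n\|_*\le CN^6\ell .
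\end{equation}

The measure $\nu$ has total variation at most $2N^2\ell$, so that of $(\omega+\nu)^{*n}$ is at most $2$. Replacing $\psi_\eta$ by $\psi_0$ thus costs $O(|\eta|/\ell)=O(\ell)$ in norm. We now expand in powers of $\nu$.

The integer part of $x-\ell W_n$ is $-1$ if $W_n>0$, and is $\lfloor\ell|W_n|\rfloor\le\ell^2W_n^2$ otherwise. Since $\Prob(W_n>0)=\frac12$ and $EW_n=0$, the term $\omega^{*n}*\psi_0$ equals $x$ plus a constant of size $O(N\ell^2)$.

Next, $\nu*\psi_0$ has derivative $-\nu$ and mean zero. Off $\ell\mathbb Z$ it therefore equals $-\Theta\mathbf 1_{(0,\ell)}$ plus a constant of size $O(N^2\ell^2)$. The measure $\omega^{*(n-1)}$ is carried by $\ell\mathbb Z$, and by Chebyshev's inequality its mass at $0$ is $\pi_{n-1}+O(N\ell^2)$. The term linear in $\nu$ is thus $-a_n\Theta$, with an error $O(N^3\ell)$ in norm.

Finally, the measure $\sum_{j\ge2}\binom nj\omega^{*(n-j)}*\nu^{*j}$ has total variation $O(N^6\ell^2)$. It consists of atoms on $\ell\mathbb Z$ and of a density bounded by $\sum_{j\ge2}N^j\,jN^2(2N^2\ell)^{j-1}=O(N^6\ell)$. Its convolution with $\psi_0$ has norm $O(N^6\ell)$. This proves \eqref{lin}.

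\emph{An exact solution.} Given Lipschitz functions $F_1,\ldots,F_N$ on $(0,\ell)$, consider the continuous function on $[0,Nx_1]$ which vanishes at $0$, equals $F_n/a_n$ on $nU$, and is affine on the gaps. Let $\mathcal L(F_1,\ldots,F_N)$ be its derivative. The map $\mathcal L$ is linear, and $\|\mathcal L(F_1,\ldots,F_N)\|_\infty\le32N\max\|F_n\|_*$. The function $\beta^*=\mathcal L(x,\ldots,x)$ satisfies
\[
1/(4N)\le\beta^*\le64N .
\]
Indeed, $\beta^*=1/a_n$ on $nU$, and $\beta^*=1$ on the first gap. Across the gap between $nU$ and $(n+1)U$, for $1\le n<N$, its primitive increases by
\[
\frac{x_0}{\pi_n}-\frac{x_1}{\pi_{n-1}}\ge\frac{x_0}{\pi_{n-1}}\Big(\frac1{2n}-\frac1{8N}\Big)\ge\frac{x_0}{4N}.
\]

The map $\beta\mapsto\beta^*+\mathcal L(e_1,\ldots,e_N)$ is polynomial in $\beta$ and holomorphic in $\eta$. By \eqref{lin}, its second term has norm at most $CN^{-5}$ when $\|\beta-\beta^*\|_\infty\le2$. By Cauchy's inequality, it is therefore a contraction of the ball $\|\beta-\beta^*\|_\infty\le1$, uniformly in $\eta$. Its fixed point $\beta_\eta$, being a uniform limit of iterates, is holomorphic in $|\eta|<\ell^2$ and real for real $\eta$. Moreover $\|\beta_\eta-\beta^*\|_\infty\le CN^{-5}$.

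Let $\mu_\eta=\omega+\nu$ be the corresponding measure. It has total mass $1$. The fixed point equation says that $a_n\Theta=x+e_n$ on $nU$, that is,
\begin{equation}\label{zero}
\mu_\eta^{*n}*\psi_\eta=0\quad\text{on }nU\qquad(1\le n\le N).
\end{equation}
Since $\beta_0>0$ and $\omega\{\ell\}\ge\frac12>\int\beta_0$, the measure $\mu_0$ is a probability. Also $\hat\mu_0(1)=1+O(N^2\ell)$.

\emph{Smoothing.} Write $U=[x_2-2\sigma,x_2+2\sigma]$, so that $\sigma=N^{-14}/64$. Let $\zeta$ be a probability density supported within $\sigma$ of $-x_2$, obtained by rescaling and translating a fixed smooth density. Put
\[
w_\eta=(1-N^{-1/2})\,\mu_\eta*\zeta+N^{-1/2}.
\]
Since $\psi_\eta$ has mean zero, $G_n(\eta,\cdot)=(1-N^{-1/2})^n\,\mu_\eta^{*n}*\psi_\eta*\zeta^{*n}$. By \eqref{zero}, this vanishes on $[-n\sigma,n\sigma]$. We have $w_0\ge N^{-1/2}$, $|\hat w_0(m)|\le1-N^{-1/2}$ for $m\ne0$, and $|\hat w_0(1)|\ge1-2N^{-1/2}$. Further, $|w_\eta|\le C/\sigma$ and $|\partial_y^2w_\eta|\le C/\sigma^3\le N^{50}$. For $|\eta|\le N^{-50}$, Schwarz's lemma gives
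\[
|w_\eta-w_0|\le C|\eta|/(\sigma\ell^2)\le\tfrac12N^{-1/2}.
\]
The remaining assertions follow from these inequalities.
\end{proof}

To prove Theorem \ref{rat}, fix $0<\gamma<\min(\eps,\frac14)$, and apply Lemma \ref{exact} with $N=\lfloor T^{\gamma/50}\rfloor$. This gives a pattern for each large $T$, with $D=1$. Let $\|Tc\|\le\lambda:=T^{-\gamma}$. Then $G_n(\eta,nTc)=0$ for $n\le N$, while for $n>N$
\[
|G_n|\le CN^{50}\big(1-\tfrac12N^{-1/2}\big)^{n-1}\le Cn^{50}e^{-\sqrt n/2}.
\]
The right side of \eqref{step} is therefore $o(1)n^{-k}$, and we choose $T_k$ so large that it is at most $2^{-k}n^{-k}$. For each $s$, the inequality \eqref{inc} then holds for all large $k$. By \eqref{dim}, $\E_\infty$ contains $\mathbb Q\cap\Gamma$ and has dimension at least $1/(1+\gamma)>1-\eps$. Finally, \eqref{peak} gives $1-|v_0(2\pi T_k)|=O(T_k^{-\gamma/100})$. Thus $\mathrm B_\infty$ fails, and $\E_\infty$ has Lebesgue measure zero by Theorem \ref{all}. Theorem \ref{rat} is proved. \qed

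\end{document}
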